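\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Mac Lane cohomology of the second kind of number rings]
{Mac Lane cohomology of the second kind of number rings: a short proof}
\author{Claude}
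\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Efimov's theorem describing the Mac Lane cohomology of the second kind of a localized number ring with an element $w$ in terms of the Wieferich primes to the base $w$. At a non-critical prime, cochains with values in a polynomial functor of degree $p$ form a matrix factorization of a uniformizer, which forces the cohomology to vanish modulo that prime. At an unramified critical prime, an exponential conjugates the twisted differential into the ordinary one. The argument also removes the restriction at the prime $2$ from the original theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

The purpose of this paper is to give a short proof of the main theorem of Efimov \cite{Ef}, which relates Mac Lane cohomology to Wieferich primes.

For a function $w$ on a smooth affine variety in characteristic zero, the Hochschild cohomology of the second kind of Polishchuk and Positselski \cite{PP} detects the critical locus of $w$. Efimov found an arithmetic counterpart. To a ring $B$ with a central element $w$ he attached a $\Z/2$-graded ring $HML^{II,\bullet}(B,w)$, the Mac Lane cohomology of the second kind, and he computed it for number rings.

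Let $K$ be a number field with ring of integers $A$. For any subset $S$ of the maximal spectrum $\Spec_m(A)$, write
$$S^{-1}A=\{x\in K\mid x\in A_\rho\text{ for all }\rho\notin S\}.$$
Fix $B=S^{-1}A$ and $w\in B$, and let $\cD\subset B$ be the ideal generated by the different of $K/\Q$. A maximal ideal $\rho\subset B$ is thus unramified exactly when it does not divide $\cD$. We always write $p$ for the characteristic of the field $B/\rho$ and $q$ for its cardinality. The set of critical points of $w$ is
$$\Crit(w)=\{\rho\in\Spec_m(B)\mid w^q\equiv w\bmod\rho^2\}.$$

We prove the following statement. A finer version, which includes the filtration and the product, is Theorem \ref{th:precise}.

\begin{theo}\label{th:main}
For every $w\in B$ we have $HML^{II,1}(B,w)=0$. Suppose that every $\rho\in\Crit(w)$ is unramified, and let $T=\Spec_m(B)\setminus\Crit(w)$. Then there is an isomorphism of $B$-modules
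$$HML^{II,0}(B,w)\cong(T\cup S)^{-1}A\oplus\bigoplus_{\substack{\rho\in\Crit(w);\\ n>0}}B/\rho^{\ord_p(n)}.$$
\end{theo}

Theorems \ref{th:main} and \ref{th:precise} contain Theorems 1.2 and 11.4 of \cite{Ef}. There $S$ is finite, and critical primes above $2$ are excluded along with the ramified ones. For $K=\Q$ no hypothesis on $w$ now remains.

For a non-zero integer $w$, the critical primes are the Wieferich primes to the base $w$ (those with $p^2\mid w^{p-1}-1$) and the finitely many $p$ with $p^2\mid w$. For $B=\Z[1/n!]$, the module in Theorem \ref{th:main} has torsion if some critical prime exceeds $n$, and equals $\Q$ otherwise. This recovers Efimov's criterion.

\begin{cor}[\cite{Ef}, Corollary 1.3]
A non-zero integer $w$ has infinitely many Wieferich primes if and only if $HML^{II,0}(\Z[1/n!],w)\not\cong\Q$ for all $n>0$.
\end{cor}

We start from the same point as \cite{Ef}, namely the computation of the ordinary Mac Lane homology of $B$ by Lindenstrauss and Madsen \cite{LM}. It shows that $HML^{II,0}(B,w)$ has a filtration with quotients $B$ and $B/n\cD$, $n>0$. These quotients do not depend on $w$. The problem is to determine the extensions between them.

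The only earlier solution that we know is Efimov's. He first compares the defining complex with the cubical construction by means of DG quotients, and passes to completions. At an unramified non-critical prime he uses the Mac Lane cohomology rings computed by Franjou, Lannes and Schwartz \cite{FLS} and a change of rings spectral sequence to construct a cocycle of degree $2p-1$, on which he evaluates a $p$-th differential. Ramified primes need a separate argument. At a critical prime he proves, by an induction with $p$-adic estimates, that a spectral sequence degenerates modulo every power of $\rho$. We replace all of this by two observations about the defining complex.

\smallskip

$\bullet$ If cochains are allowed to take values in a polynomial functor of degree $p$, then the square of the differential is $w-w^q$ modulo $\rho^2$, up to a Frobenius twist. When $\rho$ is not critical this is a uniformizer, so the reduction modulo $\rho$ is acyclic. The Frobenius twist has a finite resolution by such functors, so the original complex is acyclic modulo $\rho$ too.

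$\bullet$ On chains, the extra differential is multiplication by a central cycle $dw$. When $\rho$ is critical and unramified, we can write $dw$, after an unramified extension, as the boundary of a chain $\eta$ with integral exponential. Multiplication by $\exp(\eta)$ then removes the extra differential.

\smallskip

Several ingredients are borrowed. The resolution is the Koszul kernel complex of \cite{FLS}; see also \cite{FS}, Section 4, and \cite{J}. We include its short proof. Polynomial functors over $\Z$ were applied to Mac Lane cohomology in \cite{FP}. The formula for the square of the differential is standard for curved modules \cite{PP}, and the acyclicity of a reduced matrix factorization goes back to Eisenbud \cite{Ei}. In the critical case we keep two ideas of Efimov: the reduction to $w=v^p$ or $w\in p^2B_\rho$ (\cite{Ef}, Lemma 10.14), and the exponentiation of a homotopy in a commutative DG algebra with divided powers (\cite{Ef}, Lemma 6.10). He uses the latter to obtain a Leibniz rule. We apply it in the non-commutative algebra of all Mac Lane chains, where $dw$ itself is a boundary. A chain bounding the differential of a uniformizer also appears in the DG model of Krause and Nikolaus (\cite{KN}, Section 4).

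Here is the plan of the paper.

Section \ref{sec:HML} contains the definitions and the statement of the Lindenstrauss--Madsen theorem, which is the only computation of Mac Lane (co)homology that we quote. In Section \ref{sec:functors} we resolve the Frobenius twist. Section \ref{sec:local} deals with one prime at a time, first non-critical and then critical. In Section \ref{sec:global} we assemble the local results and prove Theorem \ref{th:main}.

\section{Mac Lane cohomology of the second kind}
\label{sec:HML}

\subsection{Cochains}

Let $B$ be a commutative ring and $w\in B$. Denote by $\Mat(B)$ the category of the modules $B^r$, $r\geq0$, whose morphisms are matrices. Let $\Phi,\Psi$ be functors, not necessarily additive, from $\Mat(B)$ to modules over a commutative ring $R$. Put
$$C^n(\Phi,\Psi)=\prod_{X_0\xleftarrow{a_1}X_1\leftarrow\dots\xleftarrow{a_n}X_n}\Hom_R(\Phi(X_n),\Psi(X_0)).$$
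For $f\in C^n(\Phi,\Psi)$ define
\begin{align*}
(bf)(a_1,\dots,a_{n+1})={}&\Psi(a_1)f(a_2,\dots,a_{n+1})+\sum_{i=1}^n(-1)^if(\dots,a_ia_{i+1},\dots)\\
&+(-1)^{n+1}f(a_1,\dots,a_n)\Phi(a_{n+1}),\\
(\delta_wf)(a_1,\dots,a_{n-1})={}&\sum_{i=0}^{n-1}(-1)^{i+1}f(a_1,\dots,a_i,w,a_{i+1},\dots,a_{n-1}),
\end{align*}
where $w$ stands for a scalar matrix. Then $b^2=\delta_w^2=0$. The odd operator $D=b+\delta_w$ on the direct sum $C(\Phi,\Psi)=\bigoplus_nC^n(\Phi,\Psi)$ satisfies
\begin{equation}\label{eq:curvature}
D^2f=f\circ\Phi(w)-\Psi(w)\circ f.
\end{equation}
Indeed, the terms of $\delta_wbf$ in which $w$ remains a separate argument cancel $b\delta_wf$. The term containing $a_iw$ cancels the one containing $wa_i$. Only the two outer terms are left.

For a commutative $B$-algebra $R$ and $\Phi=\Psi=R\otimes_B-$, we write $C(B,R)$ for $C(\Phi,\Psi)$. In this case $D^2=0$, and both $b$ and $\delta_w$ are derivations of the cup product.

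\begin{defi}\label{defi:HML}
The cohomology of $(C(B,R),b)$ is the Mac Lane cohomology $HML^\bullet(B,R)$. The cohomology of the $\Z/2$-graded complex $(C(B,R),D)$ is the Mac Lane cohomology of the second kind $HML^{II,\bullet}(B,w;R)$.
\end{defi}

We abbreviate $HML^{II,0}(B,w;R)$ to $H(B,w;R)$, and omit $R$ when $R=B$. Let $F_nH(B,w;R)$ consist of the classes of cocycles of degree $\leq2n$. This is an exhaustive multiplicative filtration of the $R$-algebra $H(B,w;R)$.

\begin{lemma}\label{lem:even}
Suppose that $HML^\bullet(B,R)$ vanishes in odd degrees. Then $HML^{II,1}(B,w;R)=0$, and taking the component of degree $2n$ gives an isomorphism $\gr_n^FH(B,w;R)\cong HML^{2n}(B,R)$.
\end{lemma}

\begin{proof}
If the top component of an odd cochain $g$ is $b$-closed, then it equals $bh$ for some homogeneous $h$, and $g-Dh$ has smaller degree than $g$. Repeating this step, we obtain two facts:

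(i) an odd $D$-cocycle of degree $\leq2n-1$ equals $Dh$ with $\deg h\leq2n-2$;

(ii) an even $D$-coboundary of degree $\leq2n$ equals $Dg$ with $\deg g\leq2n-1$.

The first assertion follows from (i). By (ii), the map $F_n\to HML^{2n}(B,R)$ is well defined, and its kernel is $F_{n-1}$. If $f$ is a $b$-cocycle of degree $2n$, then (i) applied to $Df$ gives a $D$-cocycle $f-h$ with top component $f$. So the map is surjective.
\end{proof}

\subsection{Chains}

The Mac Lane homology $HML_\bullet(B)$ is the homology of the simplicial $B$-module
$$C_n(B)=\bigoplus_{X_0\xleftarrow{a_1}X_1\leftarrow\dots\xleftarrow{a_n}X_n}\Hom_B(X_0,X_n).$$
We write $(m;a_1,\dots,a_n)$ for the element $m$ of the summand indexed by $a_1,\dots,a_n$. Its faces are
$$(ma_1;a_2,\dots,a_n),\qquad(m;\dots,a_ia_{i+1},\dots),\qquad(a_nm;a_1,\dots,a_{n-1}),$$
and the degeneracies insert identity matrices. The alternating sum of the faces is again denoted by $b$. The pairing $\Tr(m\,f(a_1,\dots,a_n))$ identifies the complex $(C^\bullet(B,R),b)$ with $\Hom_B(C_\bullet(B),R)$.

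The Kronecker product of matrices is strictly associative. Hence the rule
$$(m;a_1,\dots,a_n)\otimes(m';a_1',\dots,a_n')=(m\otimes m';a_1\otimes a_1',\dots,a_n\otimes a_n')$$
makes $C_\bullet(B)$ a simplicial associative $B$-algebra. As for any simplicial algebra (\cite{EM}, Sections 5 and 6), the complex $(C_\bullet(B),b)$ is then an associative DG algebra under the shuffle product
$$xy=\sum_{I,J}\sgn(I,J)\,x_I\otimes y_J,\qquad x\in C_r(B),\ y\in C_s(B).$$
Here $I\sqcup J=\{1,\dots,r+s\}$ with $|I|=r$, and $x_I$ is the degeneracy of $x$ which has the arrows of $x$ in the positions $I$ and identities elsewhere.

Let $Z_\bullet\subset C_\bullet(B)$ be the DG subalgebra spanned by the chains in which all matrices have size $1\times1$. For $x\in B$ put $dx=(1;x)\in Z_1$.

\begin{lemma}\label{lem:shuffle}
1) The subalgebra $Z_\bullet$ is central in the graded sense, and $z^n\in n!\,Z_{2n}$ for all $z\in Z_2$.

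2) We have $bZ_1=0$, and $d(xy)\equiv x\,dy+y\,dx$ modulo $bZ_2$ for $x,y\in B$.

3) The operator $\delta_w$ is the transpose of left multiplication by $-dw$.
\end{lemma}

\begin{proof}
1) Matrices of size $1\times1$ are central for the Kronecker product, which gives the first claim. The power $z^n$ is a sum of terms $\pm z_{I_1}\otimes\dots\otimes z_{I_n}$ over the ordered partitions of $\{1,\dots,2n\}$ into pairs. Permuting the $n$ pairs changes neither the sign nor the product.

2) We have $b(x;y)=xy-yx=0$ and $b(1;x,y)=x\,dy-d(xy)+y\,dx$.

3) The product $dw\cdot(m;a_1,\dots,a_n)$ equals $\sum_i(-1)^i(m;a_1,\dots,a_i,w,a_{i+1},\dots,a_n)$.
\end{proof}

\subsection{The Lindenstrauss--Madsen theorem}

From now on $B=S^{-1}A$, as in the Introduction. Since $S$ is arbitrary, this includes the local rings $A_\rho$.

\begin{theo}[\cite{LM}, \cite{PW}]\label{th:LM}
We have $HML_0(B)=B$. For $n>0$ we have $HML_{2n}(B)=0$ and an isomorphism of $B$-modules $HML_{2n-1}(B)\cong\cD^{-1}/nB\cong B/n\cD$.
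\end{theo}

This is Theorem 1.1 of \cite{LM}, combined with the natural isomorphism $THH_\bullet\cong HML_\bullet$ of Pirashvili and Waldhausen \cite{PW}. It is stated in \cite{LM} for $B=A$, and the general case follows by localization. Indeed, $B$ is a ring of fractions of $A$ because the class group is finite, so $B\otimes^{\mathbf L}_AB=B$ and $THH_\bullet(B)=THH_\bullet(A,B)=THH_\bullet(A)\otimes_AB$.

\begin{cor}\label{cor:graded}
Let $R$ be a flat commutative $B$-algebra. Then $HML^{II,1}(B,w;R)=0$, and $H(B,w;R)=H(B,w)\otimes_BR$ as filtered algebras. Moreover,
$$F_0H(B,w;R)=R,\qquad\gr_n^FH(B,w;R)=HML^{2n}(B,R)\cong R/n\cD R\quad(n>0).$$
\end{cor}

\begin{proof}
The complex $C_\bullet(B)$ consists of free modules over a Dedekind domain. By the universal coefficient theorem, $HML^\bullet(B,R)$ is $R$ in degree $0$, vanishes in odd degrees, and in degree $2n>0$ equals
$$\Ext^1_B(B/n\cD,R)=\Ext^1_B(B/n\cD,B)\otimes_BR\cong R/n\cD R.$$
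Now apply Lemma \ref{lem:even}. The map $H(B,w)\otimes_BR\to H(B,w;R)$ is bijective on the graded quotients, so it is a filtered isomorphism.
\end{proof}

\begin{remark}
The definition in \cite{Ef} uses the same formulas with all finitely generated projective modules in place of the $B^r$. Every such module is a retract of some $B^r$, so by Morita invariance the restriction of cochains to $\Mat(B)$ is a quasi-isomorphism for $b$. It commutes with $\delta_w$ and with products. Lemma \ref{lem:even} applies to both complexes, so the two definitions give the same filtered algebra.
\end{remark}

\section{Polynomial functors of degree $p$}
\label{sec:functors}

Fix a prime $p$. Let $V$ be a free module with basis $x_1,\dots,x_r$ over a commutative ring. We view $\Omega^i(V)=S^{p-i}V\otimes\Lambda^iV$ as the module of polynomial $i$-forms of total degree $p$ in the variables $x_j$. The de Rham differential $\Omega^i\to\Omega^{i+1}$ and the contraction $\kappa:\Omega^i\to\Omega^{i-1}$ with the Euler vector field are natural in $V$. Put
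$$G^i(V)=\ker(\kappa:\Omega^i(V)\to\Omega^{i-1}(V)).$$
A scalar endomorphism $\lambda$ of $V$ induces multiplication by $\lambda^p$ on $G^i(V)$. Over a field of characteristic $p$, the Frobenius twist $V^{(1)}\subset S^pV=G^0(V)$ is the span of $x_1^p,\dots,x_r^p$. As a functor, it raises the entries of a matrix to the $p$-th power.

\begin{lemma}[cf. \cite{FLS}]\label{lem:resolution}
1) The modules $G^i(V)$ are free of finite rank, and their formation commutes with extension of scalars.

2) Over a field of characteristic $p$, the de Rham differential gives a natural exact sequence
$$0\to V^{(1)}\to G^0(V)\to G^1(V)\to\dots\to G^{p-1}(V)\to0.$$
\end{lemma}

\begin{proof}
Both operators preserve the multidegree $m=(m_1,\dots,m_r)$, where $\sum m_j=p$. The forms of multidegree $m$ make up $x^m\Lambda^\bullet E$, where $E$ is free on the symbols $dx_j/x_j$ with $m_j>0$. On this summand $\kappa$ is contraction with the functional $\epsilon$ that sends each symbol to $1$. Its kernel is therefore $x^m\Lambda^\bullet E_0$, where $E_0=\ker\epsilon$ is a free direct summand of $E$ of rank at most $p-1$. This proves 1).

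On the same summand the de Rham differential is the exterior product with $\omega=\sum m_j\,dx_j/x_j$. In characteristic $p$ we have $\epsilon(\omega)=0$, so $\omega\in E_0$. If $x^m$ is not one of the $x_j^p$, then $\omega\neq0$ and the complex $(\Lambda^\bullet E_0,\omega\wedge)$ is exact. If $x^m=x_j^p$, then $E_0=0$, and only the line spanned by $x_j^p$ remains. This proves 2).
\end{proof}

\section{Mac Lane cohomology of the second kind at a prime}
\label{sec:local}

Throughout this section $\rho\subset B$ is a maximal ideal and $k=B/\rho$.

\subsection{Non-critical case}

Here $\rho$ may be ramified.

\begin{prop}\label{prop:vanishing}
If $\rho\notin\Crit(w)$, then $HML^{II,\bullet}(B,w;k)=0$.
\end{prop}

\begin{proof}
The ring $B_2=B/\rho^2$ is isomorphic to the Witt ring $W_2(k)$ or to $k[t]/(t^2)$. In either case it has an automorphism $\phi$ lifting the Frobenius of $k$. Elements of $B_2$ which are congruent modulo $\rho$ have the same $p$-th power. Applying this to $\phi(w)^{q/p}$ and $w$, we get $\phi(w)^q=w^p$. Hence the element
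$$c=\phi(w)-w^p=\phi(w-w^q)$$
generates the maximal ideal of $B_2$, because $\rho$ is not critical.

Consider the following functors from $\Mat(B)$ to free $B_2$-modules:
$$\Phi(X)=B_2\otimes_{\phi,B}X,\qquad\Psi^i(X)=G^i(X/\rho^2X).$$
Thus $\Phi$ applies $\phi$ to the entries of a matrix. Their reductions modulo $\rho$ are $\overline\Phi(X)=(X/\rho X)^{(1)}$ and $\overline\Psi{}^i(X)=G^i(X/\rho X)$.

We have $\Phi(w)=\phi(w)$ and $\Psi^i(w)=w^p$. So \eqref{eq:curvature} gives
$$D^2=c\quad\text{on}\quad M=C(\Phi,\Psi^i).$$
The module $M$ is a direct sum of products of copies of $B_2$. Therefore the kernel of $c$ on $M$ is $cM$, and $M/cM=C(\overline\Phi,\overline\Psi{}^i)$. This quotient is acyclic for $D$. Indeed, if $Df=cg$, then applying $D$ gives $cf=cDg$, so that $f\equiv Dg$ modulo $cM$.

By Lemma \ref{lem:resolution} there is an exact sequence of $\Z/2$-graded complexes
$$0\to C(\overline\Phi,\overline\Phi)\to C(\overline\Phi,\overline\Psi{}^0)\to\dots\to C(\overline\Phi,\overline\Psi{}^{p-1})\to0.$$
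It is finite and all its terms after the first are acyclic, so the first is acyclic as well. Finally, $k$ is perfect, so applying Frobenius to the entries of the values of a cochain is an additive isomorphism $C(B,k)\to C(\overline\Phi,\overline\Phi)$. It commutes with $D$.
\end{proof}

\begin{theo}\label{th:noncritical}
If $\rho\notin\Crit(w)$, then $H(B,w;B_\rho)=K$ as a $B_\rho$-algebra, with the filtration $F_n=\frac1{n!}\cD^{-n}B_\rho$.
\end{theo}

\begin{proof}
Put $H_\rho=H(B,w;B_\rho)$, and let $\pi\in B_\rho$ be a uniformizer. By Proposition \ref{prop:vanishing} and the exact sequence
$$0\to C(B,B_\rho)\xrightarrow{\pi}C(B,B_\rho)\to C(B,k)\to0,$$
multiplication by $\pi$ is bijective on $H_\rho$. By Corollary \ref{cor:graded}, $H_\rho/B_\rho$ is torsion. Hence $H_\rho=H_\rho\otimes_{B_\rho}K=K$. The submodule $F_n\subset K$ contains $B_\rho$, so it is determined by the length of $F_n/B_\rho$. This length is $\sum_{j=1}^n\ord_\rho(j\cD)=\ord_\rho(n!\,\cD^n)$.
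\end{proof}

By an \emph{unramified local ring} we mean the local ring of a ring of algebraic integers $\cO_{K'}$, with $K'$ a number field, at a prime which is unramified over $\Z$. We say that it lies \emph{over $\rho$} if $K'\supset K$ and this prime divides $\rho$. It is then faithfully flat over $B_\rho$.

\begin{cor}\label{cor:base_change}
Let $R$ be an unramified local ring over $\rho$. For every $w\in B$, critical or not, restriction from $\Mat(R)$ to $\Mat(B)$ is a filtered isomorphism $H(R,w)\to H(B,w;R)$.
\end{cor}

\begin{proof}
The induced map on $\gr_n^F$ is the restriction $HML^{2n}(R,R)\to HML^{2n}(B,R)$, which does not depend on $w$. So we may take $w=p$. Both $\rho$ and $pR$ are unramified, hence they are not critical for $p$. By Theorem \ref{th:noncritical} and Corollary \ref{cor:graded}, the source and the target are both the fraction field of $R$, with $F_n=\frac1{n!}R$. The map is $R$-linear and preserves $1$, so it is the identity.
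\end{proof}

\subsection{Critical case}

We say that a filtration of a module \emph{splits} if each $F_{n-1}$ is a direct summand of $F_n$.

\begin{prop}\label{prop:exponential}
Let $R$ be an unramified local ring of residue characteristic $p$. Suppose that $w\in R$ is a $p$-th power or is divisible by $p^2$. Then the filtration of the $R$-module $H(R,w)$ splits.
\end{prop}

\begin{proof}
We work in the torsion-free DG algebra $C_\bullet(R)$. By Lemma \ref{lem:shuffle} 2), modulo $bZ_2$ we have
$$d(v^p)\equiv p\,v^{p-1}dv,\qquad d(p^2y)\equiv p\,(d(py)+y\,dp).$$
So in both cases $dw=bz+p\xi$ with $z\in Z_2$ and $\xi\in Z_1$. The chain $\xi$ is a cycle, and $HML_1(R)=0$ by Theorem \ref{th:LM}. Hence $\xi=b\theta$ for some $\theta\in C_2(R)$. Put $\eta=z+p\theta$, so that $b\eta=dw$.

By Lemma \ref{lem:shuffle} 1), and since $p^j/j!\in\Z_{(p)}\subset R$, the chains
$$e_n=\frac{\eta^n}{n!}=\sum_{i+j=n}\frac{z^i}{i!}\cdot\frac{p^j}{j!}\,\theta^j$$
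lie in $C_{2n}(R)$. As $dw$ is central, $be_n=dw\cdot e_{n-1}$, where $e_{-1}=0$. Thus for every chain $x$ we have
$$b(e_nx)-dw\cdot e_{n-1}x=e_n\,bx.$$
Let $E_n$ be the operator of degree $-2n$ on $C(R,R)$ which is transpose to left multiplication by $e_n$. By Lemma \ref{lem:shuffle} 3), the last identity becomes $E_nb+E_{n-1}\delta_w=bE_n$.

The sum $E=\sum_{n\geq0}E_n$ is finite on each cochain, and it satisfies $ED=bE$. Since $E-1$ lowers degrees, $E$ is invertible, and both $E$ and its inverse preserve the filtration by degree. So $E$ induces a filtered isomorphism $H(R,w)\cong\bigoplus_nHML^{2n}(R,R)$.
\end{proof}

\begin{theo}\label{th:critical}
If $\rho\in\Crit(w)$ is unramified, then there is an unramified local ring $R$ over $\rho$ such that the filtration of the $R$-module $H(B,w)\otimes_BR$ splits.
\end{theo}

\begin{proof}
By Corollaries \ref{cor:graded} and \ref{cor:base_change}, it is enough to find $R$ over $\rho$ to which Proposition \ref{prop:exponential} applies. If $w\in\rho$, then $w\equiv w^q\equiv0$ modulo $\rho^2$, and we take $R=B_\rho$.

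Otherwise $w=w^q(1+p^2a)$ with $a\in B_\rho$. The polynomial
$$\frac{(1+pt)^p-1}{p^2}-a\in B_\rho[t]$$
reduces modulo $\rho$ to $t-a$ if $p$ is odd, and to $t^2+t-a$ if $p=2$. Both reductions are separable. By Hensel's lemma the polynomial has a root $t\in\cO_L$, where $L$ is a finite unramified extension of the completion of $K$ at $\rho$. Then $v=w^{q/p}(1+pt)$ satisfies $v^p=w$, and we take $R=K(v)\cap\cO_L$.
\end{proof}

\section{Mac Lane cohomology of the second kind of localized number rings}
\label{sec:global}

Put $H=H(B,w)=HML^{II,0}(B,w)$. All tensor products in this section are over $B$, and an infinite tensor product of algebras is the colimit of the finite ones.

\begin{theo}\label{th:precise}
1) There is an isomorphism of filtered $B$-algebras
$$H\cong\bigotimes_{\rho\in\Spec_m(B)}B(\rho),$$
where the filtered $B$-algebras $B(\rho)$ satisfy $F_0B(\rho)=B$ and $\gr_n^FB(\rho)\cong(\gr_n^FH)_\rho$ for $n>0$.

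2) If $\rho\notin\Crit(w)$, then $B(\rho)=(\{\rho\}\cup S)^{-1}A$ as a $B$-algebra, and
$$F_nB(\rho)=\Big(\frac1{n!}\cD^{-n}\Big)\cap(\{\rho\}\cup S)^{-1}A.$$

3) If $\rho\in\Crit(w)$ is unramified, then there is an isomorphism of filtered $B$-modules
$$B(\rho)\cong B\oplus\bigoplus_{n>0}B/\rho^{\ord_p(n)},$$
where the $n$-th summand has filtration degree $n$.
\end{theo}

\begin{proof}
1) By Corollary \ref{cor:graded} the module $H/B$ is torsion. So it is the direct sum of its primary parts $(H/B)_\rho$, and the same holds for each $F_nH/B$. For $\Sigma\subset\Spec_m(B)$, let $B(\Sigma)\subset H$ be the preimage of $\bigoplus_{\rho\in\Sigma}(H/B)_\rho$, with the induced filtration. It consists of the elements which are carried into $B$ by some product of primes from $\Sigma$, so it is a subalgebra. The algebras $B(\rho)=B(\{\rho\})$ have the required graded quotients.

Let $\Sigma$ and $\Sigma'$ be disjoint. Then
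\begin{equation}\label{eq:sum}
B(\Sigma)\cap B(\Sigma')=B,\qquad F_nB(\Sigma)+F_nB(\Sigma')=F_nB(\Sigma\cup\Sigma').
\end{equation}
Given $h\in B(\Sigma)$ and $h'\in B(\Sigma')$, choose $a,a'\in B$ with $a+a'=1$ and $ah,a'h'\in B$. Then
$$hh'=(ah)h'+(a'h')h=h'h,\qquad h\otimes h'=1\otimes(ah)h'+(a'h')h\otimes1.$$
By the first identity, multiplication $B(\Sigma)\otimes B(\Sigma')\to B(\Sigma\cup\Sigma')$ is a homomorphism of filtered algebras. By the second, every element of its source has the form $g\otimes1+1\otimes g'$. It is therefore a filtered isomorphism, by \eqref{eq:sum}. Induction and passage to the colimit give $B(\Sigma)\cong\bigotimes_{\rho\in\Sigma}B(\rho)$ for every $\Sigma$.

2) By construction, the localization of $F_nB(\rho)$ at $\rho$ is $(F_nH)_\rho$, and its localization at any $\rho'\neq\rho$ is $B_{\rho'}$. By Theorem \ref{th:noncritical} all these are torsion-free, so $B(\rho)$ is a subalgebra of $B(\rho)\otimes K=K$. The two asserted equalities of submodules of $K$ can be checked at each prime. At $\rho$ they are Theorem \ref{th:noncritical}, and at $\rho'\neq\rho$ both sides are $B_{\rho'}$.

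3) Since $\rho$ is unramified, $\gr_n^FB(\rho)\cong(B/n\cD)_\rho=B/\rho^{\ord_p(n)}$. It remains to show that the class of the extension $F_nB(\rho)$ in
$$\Ext^1_B(\gr_n^FB(\rho),F_{n-1}B(\rho))$$
vanishes. Take $R$ as in Theorem \ref{th:critical}. This $\Ext$ module is killed by a power of $\rho$, so it embeds into its tensor product with $R$. As $\gr_n^FB(\rho)$ is finitely generated and $R$ is flat, that tensor product is the corresponding $\Ext^1_R$. The image of our class is the class of $F_nB(\rho)\otimes R=F_nH\otimes R$, which is zero by Theorem \ref{th:critical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The odd part vanishes by Corollary \ref{cor:graded}. For $\rho\in\Crit(w)$, Theorem \ref{th:precise} 3) gives $B(\rho)=B\oplus N(\rho)$ with $N(\rho)\cong\bigoplus_{n>0}B/\rho^{\ord_p(n)}$. The primary decomposition of $H/B$ then shows that
$$H=B(T)\oplus\bigoplus_{\rho\in\Crit(w)}N(\rho).$$
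Finally, $B(T)\cong\bigotimes_{\rho\in T}B(\rho)=(T\cup S)^{-1}A$ by Theorem \ref{th:precise} 2).
\end{proof}

\begin{remark}
At a prime which is both critical and ramified we determine only the graded quotients of $B(\rho)$, as does \cite{Ef}.
\end{remark}

\end{document}
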